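\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\f}{{\rm f}}
\newcommand{\uu}{{\rm u}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spann}{span}
\newcommand{\solv}{\mathfrak{r}}
\newcommand{\slfr}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\efr}{\mathfrak{e}}
\newcommand{\ufr}{\mathfrak{u}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\G}{{\rm G}}
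\newcommand{\op}{\oplus}

\begin{document}

\title[Half-flat structures on products: a short proof]{A short proof of the classification of half-flat\\ products of three-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short and elementary proof of Schulte-Hengesbach's
  classification of the direct products of two three-dimensional Lie
  groups which carry a left-invariant half-flat $\SU(3)$-structure. A
  single formula for an orthonormal coframe yields all the required
  structures, and a single argument with a four-dimensional abelian
  subalgebra excludes all other products. Neither stable forms nor
  computer algebra are used.
\end{abstract}

\maketitle

\section{Introduction}
An $\SU(3)$-structure on a six-manifold is an almost Hermitian
structure $(g,J,\omega)$ together with a $(3,0)$-form $\Psi$ of
constant non-zero length. Following \cite{ChSa}, it is called
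\emph{half-flat} if $\omega$ and $\rho = \Re \Psi$ satisfy
\begin{equation}
  \label{hf}
  d\omega^2 = 0\,, \qquad d\rho = 0\,.
\end{equation}
These equations hold on every oriented hypersurface in a manifold with
a parallel $\G_2$-structure, and they are the constraints on the
initial values of the Hitchin flow \cite{Hi}.

The nilpotent Lie groups with a left-invariant solution of \eqref{hf}
were determined by Conti \cite{C}, and the direct products of two
three-dimensional Lie groups by Schulte-Hengesbach \cite{SH}. The
answer in the second case is remarkably regular. Such a product
carries a left-invariant half-flat $\SU(3)$-structure precisely if it
is unimodular, or not solvable, or if its Lie algebra is $\efr(2) \op
\solv_2 \op \bR$ or $\efr(1,1) \op \solv_2 \op \bR$. The proof in
\cite{SH} divides the products into 78 classes. Existence on 35 of
them is shown by three tables of pairs $(\omega,\rho)$, most of them
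found with a computer, and for each pair the induced metric has to be
computed and seen to be positive definite. A version of Conti's
obstruction excludes 41 classes, and the last two need one further
argument each. Freibert and Schulte-Hengesbach extended the
classification to all decomposable Lie groups in \cite{FS1}, where the
result of \cite{SH} is quoted, and to a large class of indecomposable
ones in \cite{FS2}. Their proofs also combine tables of examples with
obstructions checked by computer.

In this article, we prove the classification of \cite{SH}, which is
Theorem \ref{main} below, without going through the list of
products. The only result we quote is Milnor's normal form for
three-dimensional Lie algebras, recalled in section \ref{prelim}. The
further results of \cite{SH} on orthogonal factors and on indefinite
metrics are neither used nor reproved.

The main simplification, in section \ref{family}, concerns
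existence. Given coframes $\{\e^i\}$ and $\{\f^i\}$ of the two
factors, we subtract from each $\e^i$ a linear combination of the
$\f^j$ and take the standard $\SU(3)$-structure of the resulting
coframe. Compatibility of $\omega$ and $\rho$ and positivity of the
metric are then automatic. Moreover, the equations \eqref{hf} are
\emph{linear} in the unknown coefficients, because the only non-linear
term in $\rho$ and $\omega^2$ is a multiple of the closed form
$\f^{123}$. One family of solutions replaces all three tables.

Some members of this family are known. For instance, the example on
$\su(2) \op \solv_2 \op \bR$ in \cite{SH} belongs to it, and the
invariant half-flat structures on $S^3 \times S^3$ are described in
\cite{MS}. Since our forms $\omega$ and $\rho$ vanish on the first
factor, they define special Lagrangian fibrations in the sense of
Chihara \cite{Ch}. He works out the half-flat equations for the fibres
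$T^3$ and $\SO(3)$, and existence in the presence of a summand
$\su(2)$ can also be read off from his equations. The point here is
that one ansatz reaches every product on which a half-flat
$\SU(3)$-structure exists.

Non-existence is treated in section \ref{obstruction}. The underlying
idea is due to Conti, \cite[Theorem 2]{C}, see also \cite[Proposition
4.2]{SH}. We use it in the form that $\rho$ and $\omega^2$ never
vanish on the same four-dimensional subspace, which has a direct proof
of a few lines. In contrast to \cite{C} and \cite{SH}, we let the
subspace depend on $\rho$. As a result, the two exceptional classes of
\cite{SH} need no arguments of their own. The theorem is deduced in
section \ref{classi}.

\section{Preliminaries}
\label{prelim}
All Lie algebras are real. Upper indices denote dual bases, and wedge
signs are mostly omitted, so that $\e^{12}\f^3 = \e^1 \wedge \e^2
\wedge \f^3$. \emph{The triple $(i,j,k)$ is always a cyclic
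permutation of $(1,2,3)$, and a sum sign without limits runs over the
three cyclic permutations.}

\subsection{Half-flat structures on Lie algebras}
Left-invariant forms on a Lie group are identified with alternating
forms on its Lie algebra $\g$, the exterior derivative being
\begin{equation}
  \label{d}
  d\eta(X_0,\dots,X_r) = \sum_{m<n} (-1)^{m+n}\,
  \eta([X_m,X_n],X_0,\dots,\widehat{X}_m,\dots,\widehat{X}_n,\dots,X_r).
\end{equation}
In dimension six, a left-invariant $\SU(3)$-structure thus amounts to
a Euclidean scalar product $g$ on $\g$, an orthogonal complex
structure $J$ and a non-zero alternating complex trilinear form $\Psi$
on $(\g,J)$. It is half-flat if $\omega = g(.\,,J\,.)$ and $\rho = \Re
\Psi$ satisfy \eqref{hf}. The length of $\Psi$ plays no role in these
equations.

Every basis $\{\uu^1,\uu^2,\uu^3,\f^1,\f^2,\f^3\}$ of $\g^*$ defines
an $\SU(3)$-structure. We declare the basis to be orthonormal and the
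forms $z^m = \f^m + \ii\, \uu^m$ to be of type $(1,0)$, and we put
$\Psi = - z^1 \wedge z^2 \wedge z^3$. Then
\begin{equation}
  \label{standard}
  \omega = \sum \uu^i \f^i\,, \qquad \rho = \sum \uu^{jk}\f^i - \f^{123}.
\end{equation}

\subsection{Three-dimensional Lie algebras}
A Lie algebra is \emph{unimodular} if $\tr \ad_X = 0$ for all $X$. A
direct sum is unimodular, or solvable, exactly if both summands
are. The following normal forms are taken from \cite[\S\S 4, 6]{Mi}.

\begin{proposition}
  \label{milnor}
  Let $\h$ be a three-dimensional Lie algebra.
  \begin{enumerate}[(a)]
  \item If $\h$ is unimodular, it has a basis with $d\e^i = a_i\,
    \e^{jk}$. Conversely, these equations define a unimodular Lie
    algebra for all real $a_1,a_2,a_3$. Its isomorphism class depends
    only on the signs of the $a_i$, up to their order and a common
    change of sign:
    \[
    \renewcommand{\arraystretch}{1.3}
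    \begin{array}{c|c|c|c|c|c}
      \su(2) & \slfr(2,\bR) & \efr(2) & \efr(1,1) & \h_3 & \bR^3 \\ \hline
      (+,+,+) & (+,+,-) & (+,+,0) & (+,-,0) & (+,0,0) & (0,0,0)
    \end{array}
    \]
    The first two algebras are simple and the other four are solvable.
  \item If $\h$ is not unimodular, it is spanned by a two-dimensional
    abelian ideal $\ufr$ and a vector $X$ such that $A =
    \ad_X|_{\ufr}$ has non-zero trace. In particular, $\h$ is solvable.
  \end{enumerate}
\end{proposition}

In case (b), a basis with $\f_1 = X$ and $\f_2,\f_3 \in \ufr$
satisfies
\begin{equation}
  \label{nonuni}
  d\f^1 = 0, \qquad d\f^2 = \alpha\, \f^{12} + \beta\, \f^{13}, \qquad
  d\f^3 = \gamma\, \f^{12} + \delta\, \f^{13}, \qquad \alpha + \delta = -\tr A \ne 0.
\end{equation}
If $A$ is singular, it has the distinct eigenvalues $\tr A$ and $0$.
We can then arrange that $d\f^1 = d\f^3 = 0$ and $d\f^2 = \f^{12}$,
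which defines the Lie algebra $\solv_2 \op \bR$. Whether $A$ is
singular or not, we have $\ufr = \im A \op \ker A$.

Notice also that every solvable $\h$ contains two linearly independent
commuting vectors, namely $\e_j,\e_k$ with $a_i=0$ in case (a) and
$\f_2,\f_3$ in case (b).

\section{A family of half-flat $\SU(3)$-structures on direct sums}
\label{family}
All the existence statements will follow from the next proposition.

\begin{proposition}
  \label{exist}
  Let $a_1,a_2,a_3,b_1,b_2,b_3,p,q$ be real numbers such that
  \begin{equation}
    \label{cond}
    a_1(p+q) = a_2\, p + a_3\, q\,, \qquad b_1(p+q) = 0\,.
  \end{equation}
  Let $\g_1$ and $\g_2$ be three-dimensional Lie algebras with bases
  $\{\e_i\}$ and $\{\f_i\}$ satisfying $d\e^i = a_i\, \e^{jk}$ and
  $d\f^i = a_i\, \varphi^i$, where
  \[
  \varphi^1 = b_1\, \f^{23}, \qquad \varphi^2 = b_2\, \f^{31} + p\,
  \f^{12}, \qquad \varphi^3 = b_3\, \f^{12} + q\, \f^{13}.
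  \]
  Then $\g_1 \op \g_2$ admits a half-flat $\SU(3)$-structure.
\end{proposition}

\begin{proof}
  Put $x_i = \frac12 (b_j + b_k - b_i)$ and
  \[
  \xi^1 = x_1\, \f^1, \qquad \xi^2 = x_2\, \f^2 + q\, \f^3, \qquad
  \xi^3 = x_3\, \f^3 - p\, \f^2.
  \]
  Since $x_j + x_k = b_i$, these one-forms satisfy $\xi^j \f^k + \f^j
  \xi^k = \varphi^i$. We consider the $\SU(3)$-structure
  \eqref{standard} defined by the basis consisting of the forms
  \[ \uu^i = \e^i - \xi^i \quad \mbox{and} \quad \f^i. \]
  As $\uu^{jk}\f^i = \e^{jk}\f^i - \e^j \xi^k \f^i - \e^k \f^i \xi^j +
  \xi^j\xi^k\f^i$, we obtain
  \[
  \omega = \sum \e^i\f^i + (p+q)\, \f^{23}, \qquad
  \rho = \sum \big( \e^{jk}\f^i - \e^i \varphi^i \big) + c\, \f^{123}
  \]
  with a constant $c$ whose value is irrelevant.

  The forms $\e^{jk}$, $\f^{12}$, $\f^{13}$ and $\f^{123}$ are closed,
  and
  \[
  d\f^{23} = a_2\, \varphi^2 \f^3 - a_3\, \f^2 \varphi^3 = (a_2\, p +
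  a_3\, q)\, \f^{123} = a_1 (p+q)\, \f^{123}.
  \]
  In view of $b_1(p+q)=0$, all three $\varphi^i$ are closed. Hence
  \[ d\rho = \sum \e^{jk} \wedge \big( d\f^i - a_i\, \varphi^i \big) = 0. \]
  Finally, $\frac12\, \omega^2 = (p+q)\, \e^1\f^{123} - \sum
  \e^{jk}\f^{jk}$, and therefore
  \[
  \tfrac12\, d\omega^2 = \e^{23} \wedge \big( a_1 (p+q)\, \f^{123} -
  d\f^{23} \big) = 0. \qedhere
  \]
\end{proof}

\section{Classification of the direct sums with a half-flat $\SU(3)$-structure}

\subsection{The obstruction}
\label{obstruction}
We first isolate the linear algebra behind \cite[Theorem 2]{C}.

\begin{lemma}
  \label{fourplane}
  Let $(g,J,\omega,\Psi)$ be an $\SU(3)$-structure on $\g$ and let
  $\afr \subset \g$ be a four-dimensional real subspace. If $\rho$
  vanishes on $\afr$, then $\omega^2$ does not.
\end{lemma}

\begin{proof}
  Since $\afr \cap J\afr \ne 0$, there is a vector $v \ne 0$ with $v,
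  Jv \in \afr$. For all $w,w' \in \afr$, we have
  \[ \Psi(v,w,w') = \rho(v,w,w') - \ii\, \rho(Jv,w,w') = 0. \]
  Thus $v$ cannot be completed to a complex basis of $(\g,J) \cong
  \bC^3$ by vectors in $\afr$. The complex span of $\afr$ therefore
  has real dimension at most four and equals $\afr$. On a complex
  subspace, $\omega$ is non-degenerate, so that $\omega^2|_{\afr} \ne
  0$.
\end{proof}

\begin{proposition}
  \label{nonexist}
  Let $\g_1$ and $\g_2$ be three-dimensional Lie algebras such that
  $\g_1$ is solvable and $\g_2$ is not unimodular, and let $X$, $\ufr$
  and $A$ be associated with $\g_2$ as in Proposition
  \ref{milnor}(b). If $A$ is invertible or if $\g_1$ has non-zero
  centre, then $\g_1 \op \g_2$ admits no half-flat $\SU(3)$-structure.
\end{proposition}

\begin{proof}
  Suppose that $\omega$ and $\rho$ belong to a half-flat
  $\SU(3)$-structure. We choose linearly independent commuting vectors
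  $Y_1,Y_2 \in \g_1$ such that
  \begin{equation}
    \label{choice}
    \rho(Y_1,Y_2,Z) = 0 \qquad \mbox{for all $Z \in \ker A$.}
  \end{equation}
  If $A$ is invertible, any independent commuting pair will
  do. Otherwise, $\ker A$ is spanned by one vector $Z$, and we take a
  non-zero $Y_1$ in the centre of $\g_1$. The kernel of the linear
  form $\rho(Y_1,\,.\,,Z)$ on $\g_1$ has dimension at least two, so it
  contains a vector $Y_2$ independent of $Y_1$.

  Let $\{U_1,U_2\}$ be a basis of $\ufr$. The subalgebra $\afr = \spann
  \{Y_1,Y_2,U_1,U_2\}$ is abelian, and $X$ commutes with $Y_1$ and
  $Y_2$. For $m = 1,2$, formula \eqref{d} therefore gives
  \begin{align*}
    0 = d\omega^2(X,Y_1,Y_2,U_1,U_2) &= -(\tr A)\; \omega^2(Y_1,Y_2,U_1,U_2), \\
    0 = d\rho(X,Y_m,U_1,U_2) &= -(\tr A)\; \rho(Y_m,U_1,U_2), \\
    0 = d\rho(X,Y_1,Y_2,U_m) &= -\rho(Y_1,Y_2,AU_m).
  \end{align*}
  By the last line and \eqref{choice}, the form $\rho(Y_1,Y_2,\,.\,)$
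  vanishes on $\im A \op \ker A = \ufr$. As $\tr A \ne 0$, the second
  line now shows that $\rho$ vanishes on $\afr$, and the first line
  shows the same for $\omega^2$. This contradicts Lemma
  \ref{fourplane}.
\end{proof}

\subsection{The classification}
\label{classi}
It remains to observe that every direct sum is covered by Proposition
\ref{exist} or by Proposition \ref{nonexist}.

\begin{theorem}[{\cite[Theorem 4.7]{SH}}]
  \label{main}
  Let $\g_1$ and $\g_2$ be three-dimensional Lie algebras. There is a
  half-flat $\SU(3)$-structure on $\g = \g_1 \op \g_2$ if and only if
  at least one of the following holds:
  \begin{enumerate}[(i)]
  \item $\g$ is unimodular,
  \item $\g$ is not solvable,
  \item $\g \cong \efr(2) \op \solv_2 \op \bR$ or $\g \cong \efr(1,1)
    \op \solv_2 \op \bR$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  To prove existence, we specify the parameters in Proposition
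  \ref{exist}.
  \begin{enumerate}[(i)]
  \item Choose bases with $d\e^i = a_i\, \e^{jk}$ and $d\f^i = c_i\,
    \f^{jk}$. Permuting a basis preserves the shape of these
    equations, so we may assume that in both triples of constants the
    non-zero entries come first. After possibly exchanging the
    summands, $a_i = 0$ implies $c_i = 0$. Hence we can write $c_i =
    a_i b_i$, and \eqref{cond} holds with $p = q = 0$.

  \item By (i), we may assume that $\g_1$ is simple and that $\g_2$ is
    given by \eqref{nonuni}. For any $t \ne 0$ with $\alpha + t\delta
    \ne 0$, the parameters
    \[
    (a_1,a_2,a_3) = \Big( \frac{\alpha + \delta}{\alpha + t \delta}\,,\, 1\,,\, \frac1t \Big),
    \quad (b_1,b_2,b_3) = (0,-\beta,t\gamma), \quad (p,q) = (\alpha, t\delta)
    \]
    satisfy \eqref{cond} and reproduce \eqref{nonuni}. The value $t=1$
    gives $\g_1 = \su(2)$. Since $\alpha + t\delta$ vanishes for at
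    most one $t$, we can also take $t<0$. Then the $a_i$ are non-zero
    and not all of the same sign, which gives $\g_1 = \slfr(2,\bR)$.

  \item For $\varepsilon = \pm 1$, the parameters
    \[
    (a_1,a_2,a_3) = (1,\varepsilon,0), \quad (b_1,b_2,b_3) = (0,0,0),
    \quad (p,q) = (\varepsilon, 1-\varepsilon)
    \]
    satisfy \eqref{cond} and yield $d\f^1 = d\f^3 = 0$, $d\f^2 =
    \f^{12}$. Thus $\g_2 = \solv_2 \op \bR$, while $\g_1$ is $\efr(2)$
    for $\varepsilon = 1$ and $\efr(1,1)$ for $\varepsilon = -1$.
  \end{enumerate}

  Conversely, assume that $\g$ admits a half-flat $\SU(3)$-structure
  and is solvable, but not unimodular. By Proposition \ref{nonexist},
  every non-unimodular summand has singular $A$, that is, it is
  isomorphic to $\solv_2 \op \bR$. There is at least one such summand,
  say $\g_2$. By the same proposition, $\g_1$ has trivial centre. So
  $\g_1$ is not $\solv_2 \op \bR$ and must be unimodular. As $\h_3$
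  and $\bR^3$ have non-zero centre as well, $\g_1$ is $\efr(2)$ or
  $\efr(1,1)$, and we are in case (iii).
\end{proof}

\begin{thebibliography}{ChSa}

\bibitem[Ch]{Ch} R.~Chihara, \emph{$G_2$-metrics arising from
    non-integrable special Lagrangian fibrations}, arXiv:1801.05540.

\bibitem[ChSa]{ChSa} S.~Chiossi and S.~Salamon, \emph{The intrinsic
    torsion of $\SU(3)$ and $\G_2$ structures}, in: Differential
  geometry, Valencia 2001, World Scientific, 2002, 115--133,
  arXiv:math/0202282.

\bibitem[C]{C} D.~Conti, \emph{Half-flat nilmanifolds}, Math.\ Ann.\
  \textbf{350} (2011), 155--168. Numbering as in arXiv:0903.1175.

\bibitem[FS1]{FS1} M.~Freibert and F.~Schulte-Hengesbach,
  \emph{Half-flat structures on decomposable Lie groups}, Transform.\
  Groups \textbf{17} (2012), 123--141, arXiv:1012.3714.

\bibitem[FS2]{FS2} M.~Freibert and F.~Schulte-Hengesbach,
  \emph{Half-flat structures on indecomposable Lie groups},
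  arXiv:1110.1512.

\bibitem[Hi]{Hi} N.~Hitchin, \emph{Stable forms and special metrics},
  in: Global differential geometry: the mathematical legacy of Alfred
  Gray, Contemp.\ Math.\ \textbf{288}, Amer.\ Math.\ Soc., 2001,
  70--89.

\bibitem[MS]{MS} T.~B.~Madsen and S.~Salamon, \emph{Half-flat
    structures on $S^3 \times S^3$}, Ann.\ Global Anal.\ Geom.\
  \textbf{44} (2013), 369--390, arXiv:1211.6845.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Curvatures of left invariant metrics
    on Lie groups}, Adv.\ Math.\ \textbf{21} (1976), 293--329.

\bibitem[SH]{SH} F.~Schulte-Hengesbach, \emph{Half-flat structures on
    products of three-dimensional Lie groups}, J.\ Geom.\ Phys.\
  \textbf{60} (2010), 1726--1740, arXiv:0912.3486.

\end{thebibliography}

\end{document}
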